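\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{claim}{Claim}

\newcommand{\tset}[1]{[\![#1]\!]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AX}{\mathbf{AX}}
\newcommand{\AXP}{\mathbf{AX}^{\mathrm{cp}}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\spr}{\mathsf{p}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\def\labelitemi{--}

\title{Completeness for probabilistic common knowledge,\\ with and without a common prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the axioms for probabilistic common knowledge proposed by Fagin and Halpern in 1994 are complete, for every combination of their conditions on knowledge and probability. We then turn to structures with a common prior, the usual setting for common $p$-belief in game theory. Here the axioms are incomplete, even if they are supplemented with all valid schemes of the language without probabilistic common knowledge. We obtain a complete finitary system by adding one scheme, which combines the no-trade principle with an inequality of the kind found in Kajii and Morris's critical path theorem. The proofs produce finite models, and show that all these logics are decidable in exponential time.
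\end{abstract}

\section{Introduction}

Common knowledge is needed for simultaneous coordination, but it cannot be attained over an unreliable channel \cite{HM90}, and finitely many levels of mutual knowledge can be a poor substitute for it \cite{Rub}. A standard remedy is to replace knowledge by belief with probability at least $p$. This leads to the \emph{common $p$-belief} of Monderer and Samet \cite{MS} and to the closely related \emph{probabilistic common knowledge} of Fagin and Halpern \cite{FH}. Both are greatest fixpoints. The first is a basic tool in the study of games with incomplete information, where the beliefs of the agents are usually derived from a \emph{common prior}.

Fagin and Halpern axiomatized a logic of knowledge and linear inequalities between probabilities, under various conditions connecting the two. For probabilistic common knowledge they proposed a fixpoint axiom and an induction rule \cite[Section 5]{FH}, but they left completeness of the extended system unproved. Halpern later axiomatized the common prior assumption \cite{Hal}, in the language with ordinary common knowledge only. His key axiom is a version of the no-trade principle \cite{Sam,Fei}: it cannot be common knowledge that everyone expects to gain from a zero-sum bet.

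Several neighbouring results are known. Probabilistic belief on type spaces has been axiomatized without a common belief operator \cite{HeMo,Zho}, and common belief for monotone operators has been axiomatized over neighbourhood models \cite{LM,Hei}. Tomovi\'c, Ognjanovi\'c and Doder give strongly complete systems for probabilistic common knowledge, using rules with infinitely many premises \cite{TOD15,TOD20}. The closest finitary result is due to Schr\"oder and Venema \cite{SV}, whose completeness theorem for flat coalgebraic fixpoint logics covers common $p$-belief when the belief of each agent is an arbitrary Markov kernel. It concerns logics axiomatized by one-step rules, so it does not cover partitional knowledge, agents who know their own probabilities, or a common prior. We know of no finitary completeness theorem for probabilistic common knowledge in these settings.

We prove three results. First, Fagin and Halpern's axioms are complete, in the measurable and the non-measurable case and under each combination of their conditions (Theorem \ref{t:fh}). Second, for structures with a common prior they cannot be completed by adding Halpern's axioms, or any other schemes that do not mention probabilistic common knowledge (Theorem \ref{t:incomplete}). Third, and this is the main result, they are completed by a single \emph{critical path scheme} (Theorem \ref{t:cp}). Soundness of this scheme rests on the counting argument behind the critical path theorem of Kajii and Morris \cite{KM}. So this argument accounts for all that a common prior adds to the logic of common $p$-belief, beyond the no-trade principle.

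The logical part of the proof uses familiar tools. We apply the induction rule to a disjunction of atoms, following Kozen and Parikh \cite{KP}, and we attend to one eventuality at a time, as in arguments with foci and time-outs \cite{LS,SV}. Enqvist \cite{Enq} combines these techniques with a stepwise construction of finite networks, and we use the same combination. With a common prior, however, a network cannot be extended by simply attaching new states, since this disturbs the posteriors at the old ones. We insert a witness of very small probability, and spread its effect by a contagion in the style of the electronic mail game \cite{Rub}. This step is closest to work of Morris, Oyama and Takahashi on information design \cite{MOT}, and our balance condition is a form of their sequential obedience. They construct a contagion that starts from a given dominance state. We must extract the starting points from the induction rule, run several contagions in one finite model, and preserve linear equations between posteriors exactly.

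The reader is expected to know basic modal logic and linear programming.

\section{The logic of probabilistic common knowledge}

\subsection{Syntax and semantics}

Fix a set of agents $N=\{1,\dots,n\}$. Formulas are given by the grammar
$$\varphi ::= \top \mid q \mid \neg\varphi \mid \varphi\wedge\varphi \mid K_i\varphi \mid a_1w_i(\varphi_1)+\dots+a_kw_i(\varphi_k)\geq a \mid C_G\varphi \mid C^b_G\varphi,$$
where $q$ is a propositional letter, $i\in N$, $\emptyset\neq G\subseteq N$, all numbers are rational, and $0<b\leq 1$. (Other values of $b$ would give formulas provably equivalent to $\top$ or $\bot$.) The displayed inequality is an \emph{$i$-probability formula}. Its \emph{reverse} is obtained by negating $a_1,\dots,a_k,a$. We use the other connectives and comparison signs as abbreviations, and put
$$K_i^b\varphi:=K_i(w_i(\varphi)\geq b),\qquad E^b_G\varphi:=\bigwedge_{i\in G}K_i^b\varphi .$$
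To treat both kinds of common knowledge together we also allow $b=*$, with $K_i^*=K_i$ and $C_G^*=C_G$.

\begin{defi}
A \emph{structure} consists of a non-empty set $S$ of states, a valuation of the letters, a partition of $S$ into \emph{$i$-cells} for each agent $i$, and for each $i$ and $s\in S$ a probability space $P(i,s)$ whose sample space is a subset of $S$.

The formula $K_i\varphi$ is true at $s$ if the $i$-cell of $s$ is contained in the truth set $\tset{\varphi}$. At $s$, the term $w_i(\varphi)$ denotes the inner measure in $P(i,s)$ of the set of sample points satisfying $\varphi$. Reading $E^b_G$ as an operation on sets, we put
\begin{equation}\label{e:stages}
S_0=S,\qquad S_{k+1}=E^b_G(\tset{\varphi}\cap S_k),\qquad \tset{C^b_G\varphi}=\bigcap_k S_k .
\end{equation}
\end{defi}

Inner measure is continuous along decreasing sequences, so $\tset{C^b_G\varphi}$ is the greatest fixpoint of $X\mapsto E^b_G(\tset{\varphi}\cap X)$ \cite[Section 5]{FH}. Fagin and Halpern consider the following conditions, each required for all agents and states.
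\begin{itemize}
\item CONS: the sample space of $P(i,s)$ is contained in the $i$-cell of $s$.
\item OBJ: $P(i,s)=P(j,s)$.
\item SDP: $P(i,t)=P(i,s)$ for all $t$ in the $i$-cell of $s$.
\item UNIF: $P(i,t)=P(i,s)$ for all $t$ in the sample space of $P(i,s)$.
\item MEAS: every formula defines a measurable set in $P(i,s)$.
\end{itemize}
For a set $\cA$ of these conditions, an \emph{$\cA$-structure} is a structure satisfying them.

\begin{defi}
A structure has a \emph{common prior} if there is a probability measure $\mu$ on $S$ such that the letters define measurable sets, every cell is measurable and has positive measure, and $P(i,s)$ is $\mu$ conditioned on the $i$-cell of $s$.
\end{defi}

Such a structure has countably many cells, and it satisfies the conditions
$$\cA_0=\{\mathrm{CONS},\mathrm{SDP},\mathrm{UNIF},\mathrm{MEAS}\}.$$

\begin{exam}
Monderer and Samet's common $b$-belief in $\varphi$ holds on the largest set $X$ contained in both $E^b_G\tset{\varphi}$ and $E^b_GX$. With a common prior we have $E^b_GE^b_G\tset{\varphi}\subseteq E^b_G\tset{\varphi}$, so this set is defined by the formula $C^b_GE^b_G\varphi$.
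\end{exam}

\subsection{Axiom systems}

The system $\AX_\cA$ of \cite{FH} has the following axioms and rules.
\begin{itemize}
\item Propositional logic, and $\mathbf{S5}$ with necessitation for each $K_i$.
\item All instances of Boolean combinations of linear inequalities valid over the reals, with terms $w_i(\varphi)$, for one agent $i$, in place of the variables. These follow from a short list of schemes \cite{FHM}.
\item $w_i(\varphi)\geq0$ and $w_i(\top)=1$. From $\varphi\leftrightarrow\psi$ infer $w_i(\varphi)=w_i(\psi)$.\footnote{This principle is sometimes stated for propositional tautologies only. The rule form is needed already without common knowledge, for example to derive $w_1(K_1\top)=1$.}
\item If $\mathrm{MEAS}\in\cA$, the axiom $w_i(\varphi\wedge\psi)+w_i(\varphi\wedge\neg\psi)=w_i(\varphi)$. Otherwise only its consequences $w_i(\bot)=0$ and
\begin{equation}\label{e:ie}
w_i(\varphi_1\vee\dots\vee\varphi_k)\geq\sum_{\emptyset\neq J\subseteq\{1,\dots,k\}}(-1)^{|J|+1}\,w_i\Big(\bigwedge_{j\in J}\varphi_j\Big).
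\end{equation}
\item One scheme for each further condition in $\cA$. For CONS it is $K_i\varphi\to w_i(\varphi)=1$. For OBJ, each $i$-probability formula implies the $j$-probability formula with the same numbers and arguments. For SDP and UNIF the schemes are $\chi\to K_i\chi$ and $\chi\to w_i(\chi)=1$ respectively, where $\chi$ is an $i$-probability formula or the negation of one.
\item For all $b$, including $*$, the fixpoint axiom and the induction rule:
$$C^b_G\varphi\to E^b_G(\varphi\wedge C^b_G\varphi),\qquad\qquad \frac{\psi\to E^b_G(\varphi\wedge\psi)}{\psi\to C^b_G\varphi}.$$
\end{itemize}
The axioms are true throughout any $\cA$-structure, and the rules preserve truth throughout a given structure. We use some routine consequences without comment. By (\ref{e:ie}) for $k=2$, each $w_i$ is monotone with respect to provable implication, and we have
$$\vdash w_i(\chi)+w_i(\neg\chi)\leq1,\qquad \vdash w_i(\chi)=1\to w_i(\varphi\wedge\chi)=w_i(\varphi).$$
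The induction rule gives the converse of the fixpoint axiom, and provable equivalents can be replaced everywhere. Also, $C_G$ is a normal modality satisfying the $\mathbf{S4}$ axioms.

\begin{theo}\label{t:fh}
For every set $\cA$ of the five conditions, $\AX_\cA$ is sound and complete for $\cA$-structures, and also for finite $\cA$-structures.
\end{theo}

To state the axiom for common priors we need some notation. A \emph{bet} is a finite formal sum $f=\sum_j a_j\mathbf{1}_{\psi_j}$ with rational coefficients. Its value at a state is the sum of those $a_j$ for which $\psi_j$ is true. We write $w_i(f)$ for $\sum_ja_jw_i(\psi_j)$, and $(f\leq0)$ for the Boolean combination of the $\psi_j$ which says that the value of $f$ is at most $0$.

\begin{defi}
Let $e=C^b_G\varphi$ with $b\neq *$, and let $\chi_i$ be a formula for each $i\in G$. Put $D_i=\neg K^b_i(\varphi\wedge e)$ and $Y_i=D_i\wedge K_i\chi_i$. The corresponding \emph{critical bet} is
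$$g=\sum_{i\in G}b\,\mathbf{1}_{Y_i}\;-\;\mathbf{1}_{\varphi\wedge\neg e\wedge\bigwedge_{i\in G}(D_i\to Y_i)},$$
and we write $Y_g$ for $\bigvee_{i\in G}Y_i$. The system $\AXP$ extends $\AX_{\cA_0}$ by the \emph{critical path scheme}
$$C_N\Big(\big(\textstyle\sum_{i}f_i+\sum_{l}a_lg_l\leq0\big)\wedge\bigwedge_{i}w_i(f_i)\geq0\Big)\to\Big(\bigwedge_i w_i(f_i)\leq0\;\wedge\;\bigwedge_l\neg Y_{g_l}\Big).$$
Here $f_1,\dots,f_n$ are bets, $g_1,\dots,g_k$ are critical bets ($k\geq0$), and the $a_l$ are positive rationals.
\end{defi}

For $k=0$ this is a no-trade principle. The critical bets express the following fact.

\begin{prop}\label{p:critical}
In a structure with a common prior $\mu$, let $X$ be a union of $i$-cells for every $i$. For each critical bet $g$ we have $\int_Xg\,d\mu\geq0$, with strict inequality if $Y_g$ is true somewhere in $X$.
\end{prop}

\begin{proof}
Let $S_k$ be as in (\ref{e:stages}). For $i\in G$ and an $i$-cell $c\subseteq\tset{D_i}$, continuity of $\mu$ gives a least $k=k(c)$ with $\mu(c\cap\tset{\varphi}\cap S_k)<b\mu(c)$.

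Suppose $s\in X$ satisfies $\varphi\wedge\neg e\wedge\bigwedge_i(D_i\to Y_i)$. Since $e$ is false at $s$, some such cell contains $s$. Choose one, say the $i$-cell $c$, with $k(c)$ minimal. Then $c\subseteq\tset{Y_i}\cap X$. Moreover $s\in S_{k(c)}$, since for $k(c)>0$ every agent in $G$ gives $\tset{\varphi}\cap S_{k(c)-1}$ probability at least $b$ at $s$. So the set of these states $s$ has measure at most
$$\sum_{i\in G}\ \sum_{i\text{-cells }c\,\subseteq\tset{Y_i}\cap X}\mu(c\cap\tset{\varphi}\cap S_{k(c)})\;\leq\; b\sum_{i\in G}\mu(\tset{Y_i}\cap X).$$
The last inequality is strict unless the sum is empty.
\end{proof}

Soundness of the scheme follows. Suppose that its antecedent holds at $s$, and let $X$ be the set of states connected to $s$ by a chain of cells. Summing over the $i$-cells in $X$ gives $\int_Xf_i\,d\mu\geq0$, with strict inequality if $w_i(f_i)>0$ at $s$. The integrals of the $f_i$ and the $a_lg_l$ are thus non-negative, and their sum is at most $0$. So they all vanish, and the consequent holds at $s$.

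\begin{theo}\label{t:cp}
The system $\AXP$ is sound and complete for structures with a common prior, and also for finite structures with a common prior.
\end{theo}

\subsection{Why the no-trade principle is not enough}

\begin{theo}\label{t:incomplete}
Let $n\geq2$. Extend $\AX_{\cA_0}$ by all substitution instances of all formulas that are valid under a common prior and contain no operator $C^b_G$ with $b\neq*$. The formula
$$\zeta:=\ C_N\big(w_1(q)\geq\tfrac23\big)\to\neg C_N\neg C^{1/3}_{\{1,2\}}q$$
is valid under a common prior, but it is not derivable in this system.
\end{theo}

\begin{proof}
Write $e=C^{1/3}_{\{1,2\}}q$. Suppose that $\zeta$ fails at a state of a structure with a common prior, and let $X$ be the connected component of that state. Then $e$ is false throughout $X$, and $\mu(\tset{q}\cap X)\geq\frac23\mu(X)$. Proposition \ref{p:critical} with $\chi_1=\chi_2=\top$ gives $\mu(\tset{q}\cap X)<\frac23\mu(X)$, a contradiction.

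For even $L\geq4$ we define an $\cA_0$-structure $M_L$ on the integers modulo $L$. The set $\{t,t+1\}$ is a cell of agent $1$ if $t$ is odd, and of all other agents if $t$ is even. In this cell $t$ has probability $\frac34$ and $t+1$ has probability $\frac14$. The letter $q$ is false only at $0$, and the other letters are false everywhere. The cell $\{0,1\}$ gives $q$ probability $\frac14$, so $e$ fails at $0$ and $1$. If $e$ fails at $t$, the cell $\{t,t+1\}$ shows that it fails at $t+1$. So $\zeta$ is false in $M_L$.

\begin{claim}\label{c:arc}
For every formula $\psi$ there is a $k$ such that, for all even $L>2k+2$, the truth value of $\psi$ in $M_L$ is constant on the arc $\{k,\dots,L-k\}$.
\end{claim}

We use induction on $\psi$. Letters and connectives are immediate, and for $K_i$ and probability formulas it suffices to increase $k$ by one. Let $\psi=C^b_G\varphi$. If all members of $G$ have the same partition, $\psi$ is equivalent to $K^b_i\varphi$ for $i\in G$. So suppose that both partitions occur. If $b=*$ then $\psi$ is constant on $M_L$. If $\varphi$ is false on its arc, then $\psi$ is false on the interior of that arc.

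There remains the case that $b\neq*$ and $\varphi$ is true on its arc. Let $X=\tset{\psi}$. If $b\leq\frac14$, each singleton in the arc is a post-fixpoint, so $X$ contains the arc. Let $b>\frac14$, and let $t,t+1$ lie in the arc. The cell $\{t,t+1\}$ shows that $t+1\in X$ implies $t\in X$, and for $b>\frac34$ it also shows the converse. If $b\leq\frac34$ and $t\in X$, then $X\cup\{t+1\}$ is a post-fixpoint, so again $t+1\in X$. This proves the claim.

Now let $\chi\sigma$ be one of the added axioms, where $\chi$ is the valid formula and $\sigma$ the substitution. By Claim \ref{c:arc}, for large $L$ no subformula of $\chi\sigma$ distinguishes the two states of $c=\{L/2,L/2+1\}$. The cells other than $c$ form a path, so their probabilities are induced by a strictly positive measure $\mu$. Change the probabilities in $c$ to those induced by $\mu$, and interpret each letter $q'$ by the truth set of $\sigma(q')$ in $M_L$. The resulting structure has a common prior, so $\chi$ is true throughout it. By induction, each subformula $\chi'$ of $\chi$ has the same truth set there as $\chi'\sigma$ has in $M_L$: the change in $c$ is not detected, because all the relevant sets are constant on $c$. So $\chi\sigma$ is true throughout $M_L$.

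A derivation uses finitely many added axioms. Its conclusion is therefore true throughout $M_L$ for large $L$, and cannot be $\zeta$.
\end{proof}

\section{Quasimodels}

We fix $\cA$ and a formula $\varphi_0$. In this section and the next, $\vdash$ refers to $\AX_\cA$ or to any extension of it by further axioms.

\subsection{Basic definitions}

Put $\bar\imath=1$ if $\mathrm{OBJ}\in\cA$ and $\bar\imath=i$ otherwise, and let $\bar G=\{\bar\imath\mid i\in G\}$. The letters $u,v$ range over $\bar N$. Up to provable equivalence we may replace $w_i$ by $w_{\bar\imath}$ everywhere, also in the definition of $K^b_i$, and we assume that this has been done.

The conditions in $\cA$ force certain states to share information. To keep track of this we introduce \emph{sorts} $\sk_i$ and $\spr_u$. Formulas $K_i\psi$ have sort $\sk_i$, and $u$-probability formulas have sort $\spr_u$. A set of sorts is \emph{closed} if the following hold for all $i$: under SDP it contains $\spr_{\bar\imath}$ whenever it contains $\sk_i$, and under CONS it contains $\sk_i$ whenever it contains $\spr_{\bar\imath}$. We define:
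\begin{itemize}
\item $\sK_i$ is the least closed set containing $\sk_i$;
\item $\sP_u$ is the least closed set containing $\spr_u$;
\item $\sI_u$ is the least closed set that contains $\spr_u$ if $\mathrm{UNIF}\in\cA$, and all $\sk_i$ with $\bar\imath=u$ if $\mathrm{CONS}\in\cA$.
\end{itemize}
Thus $\sI_u$ lists what a sample point inherits from the state that samples it. We have $\sI_u\subseteq\sP_u$, with equality if $\spr_u\in\sI_u$, and $\sP_u$ contains no $\spr_v$ with $v\neq u$. Under CONS we have $\sK_i\subseteq\sI_{\bar\imath}$. Under SDP we have $\sP_{\bar\imath}\subseteq\sK_i$, and without SDP we have $\sK_i=\{\sk_i\}$.

For $e=C^b_G\varphi$ with $b\neq*$ and $u\in\bar G$, let
$$O_{e,u}:=\bigwedge\{\,w_v(\varphi\wedge e)\geq b\mid v\in\bar G,\ \spr_v\notin\sI_u\}.$$
Let $\Sigma$ be the least set containing $\varphi_0$ that is closed under subformulas and reverses, and that contains, with each $e=C^b_G\varphi$, the formulas $K^b_i(\varphi\wedge e)$ for $i\in G$ and, if $b\neq*$, the formulas $w_u(\varphi\wedge O_{e,u})\geq b$ for $u\in\bar G$. No new formulas $C^b_G\varphi$ arise in this process, so $|\Sigma|$ is polynomial in the length of $\varphi_0$.

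A formula $e=C^b_G\varphi\in\Sigma$ with $b\neq*$ is called an \emph{eventuality}. Whenever a formula $e$ is under discussion, $b$, $G$ and $\varphi$ denote its components.

\begin{defi}
An \emph{atom} is a set $A\subseteq\Sigma$ whose characteristic function respects $\top,\neg,\wedge$, and which satisfies:
\begin{itemize}
\item[(A1)] If $K_i\psi\in A$ then $\psi\in A$.
\item[(A2)] For $e=C^b_G\varphi\in\Sigma$: $e\in A$ iff $K^b_i(\varphi\wedge e)\in A$ for all $i\in G$.
\item[(A3)] If $\mathrm{SDP}\in\cA$, $e$ is an eventuality, $u\in\bar G$ and $(w_u(\varphi\wedge O_{e,u})\geq b)\in A$, then $(w_u(\varphi\wedge e)\geq b)\in A$.
\end{itemize}
Two atoms \emph{agree} on a set of sorts if they contain the same formulas of these sorts. We write $A\approx_iB$ if they agree on $\sK_i$.
\end{defi}

Consider sets of atoms $Q^+\subseteq Q$. For a Boolean combination $\psi$ of members of $\Sigma$, let $[\psi]$ be the set of atoms in $Q$ that make $\psi$ true. A \emph{mass function} is a probability distribution $\nu$ on the non-empty subsets of $Q^+$, required to be concentrated on singletons if $\mathrm{MEAS}\in\cA$. We put $\nu_*(Z)=\sum_{Y\subseteq Z}\nu(Y)$. We call $\nu$ \emph{admissible for $(A,u)$} if:
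\begin{itemize}
\item whenever $\nu(Y)>0$, all members of $Y$ agree with $A$ on $\sI_u$;
\item a $u$-probability formula in $\Sigma$ belongs to $A$ iff it becomes true when each term $w_u(\psi)$ is read as $\nu_*([\psi])$.
\end{itemize}
This depends only on the formulas in $A$ with sorts in $\sP_u$.

For $e=C^b_G\varphi\in\Sigma$ and $Z\subseteq Q$, let $\Phi_e(Z)$ be the set of $A\in Q$ such that, for all $i\in G$ and all $B\in Q$ with $B\approx_iA$:
\begin{itemize}
\item if $b=*$, then $B\in[\varphi]\cap Z$;
\item if $b\neq*$, then $\nu_*([\varphi]\cap Z)\geq b$ for \emph{every} $\nu$ admissible for $(B,\bar\imath)$.
\end{itemize}
Put $Z^0_e=Q$, $Z^{r+1}_e=\Phi_e(Z^r_e)$ and $R=|Q|+1$. Since $\Phi_e$ is monotone, these sets decrease, and $Z^{R-1}_e$ is a fixpoint.

\begin{defi}
The pair $(Q,Q^+)$ is a \emph{quasimodel} if every $A\in Q$ satisfies:
\begin{itemize}
\item[(Q1)] If $K_i\psi\in\Sigma\setminus A$, then $\psi\notin B$ for some $B\in Q$ with $B\approx_iA$.
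\item[(Q2)] For each $u$, some mass function is admissible for $(A,u)$.
\item[(Q3)] For each $e=C^b_G\varphi\in\Sigma$, if $A\in Z_e^{R-1}$ then $e\in A$.
\end{itemize}
It is a quasimodel \emph{for} $\varphi_0$ if $[\varphi_0]\neq\emptyset$.
\end{defi}

\subsection{Ranks and truth}

By (A1), (A2) and the definition of admissibility we have $[e]\subseteq\Phi_e([e])$. So in a quasimodel $[e]\subseteq Z^r_e$ for all $r$, and $[e]=Z^{R-1}_e$.

\begin{defi}
Let $e$ be an eventuality and $u\in\bar G$. The pair $(A,u)$ is \emph{$e$-failing} if $(w_u(\varphi\wedge e)\geq b)\notin A$. Its \emph{rank} is then the least $r\geq1$ such that some $\nu$ admissible for $(A,u)$ has
$$\nu_*([\varphi]\cap Z_e^{r-1})<b.$$
We fix such a mass function $\nu_e(A,u)$, making the same choice for atoms that agree on $\sP_u$.
\end{defi}

The rank exists and is at most $R$, by (Q2) and $[e]=Z_e^{R-1}$. If $(A,u)$ is not $e$-failing, there is no such $\nu$ for any $r$, since $[e]\subseteq Z^{r-1}_e$. Unfolding the definition of $\Phi_e$ therefore gives:

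\begin{prop}\label{p:rank}
In a quasimodel, let $e$ be an eventuality. Then $A\notin Z^r_e$ iff there are $i\in G$ and $B\approx_iA$ in $Q$ such that $(B,\bar\imath)$ is $e$-failing with rank at most $r$. Under SDP one can take $B=A$.
\end{prop}

Both model constructions will end with an application of the next proposition.

\begin{prop}\label{p:truth}
Let $(Q,Q^+)$ be a quasimodel. Consider an $\cA$-structure with a labelling $\ell:S\to Q$ such that:
\begin{itemize}
\item[(T1)] A letter is true at $s$ iff it belongs to $\ell(s)$.
\item[(T2)] The labels in the $i$-cell of $s$ are exactly the $B\in Q$ with $B\approx_i\ell(s)$.
\item[(T3)] For all $s,u$ there is a $\nu$ admissible for $(\ell(s),u)$ such that, for all $Z\subseteq Q$, the inner measure of $\ell^{-1}Z$ in $P(u,s)$ is $\nu_*(Z)$.
\item[(T4)] For each eventuality $e$, the greatest fixpoint $X_e$ of the map $X\mapsto E^b_G(\ell^{-1}[\varphi]\cap X)$ is contained in $\ell^{-1}[e]$.
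\end{itemize}
Then $\tset{\psi}=\ell^{-1}[\psi]$ for all $\psi\in\Sigma$.
\end{prop}

\begin{proof}
By induction on $\psi$. For $K_i$ use (A1), (Q1) and (T2), and for probability formulas use (T3). Let $\psi=e=C^b_G\varphi$. If $b=*$, then (T2) shows that the set $S_r$ in (\ref{e:stages}) is $\ell^{-1}Z^r_e$, so $\tset{e}=\ell^{-1}[e]$. If $b\neq*$, then $\tset{e}=X_e$. The set $\ell^{-1}[e]$ is a post-fixpoint by (T2), (T3) and $[e]\subseteq\Phi_e([e])$, so it is contained in $X_e$. The other inclusion is (T4).
\end{proof}

\section{Obtaining quasimodels from the induction rule}

The \emph{literals} of a set $A\subseteq\Sigma$ are its members and the negations of the members of $\Sigma\setminus A$. We write $\widehat A$ for their conjunction, and $\widehat Z=\bigvee_{A\in Z}\widehat A$ for a set of atoms $Z$.

\begin{prop}\label{p:intro}
Let $\chi$ be a formula of some sort, or the negation of one. If the sort is in $\sK_i$ then $\vdash\chi\to K_i\chi$. If it is in $\sI_u$ then $\vdash\chi\to w_u(\chi)=1$.
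\end{prop}

\begin{proof}
The first statement holds for $\sk_i$ by $\mathbf{S5}$, and for $\spr_{\bar\imath}$ by the SDP axiom. A further sort $\sk_j$ belongs to $\sK_i$ only if CONS, OBJ and SDP are all in $\cA$. In that case $\mathbf{S5}$ for $K_j$ and the CONS axiom give $\vdash\chi\to w_1(\chi)=1$ and $\vdash\neg\chi\to w_1(\neg\chi)=1$. So $\chi$ is provably equivalent to $w_1(\chi)\geq1$, which has sort $\spr_{\bar\imath}$.

A sort in $\sI_u$ is either $\spr_u$, with $\mathrm{UNIF}\in\cA$, or a member of some $\sK_i$ with $\bar\imath=u$, with $\mathrm{CONS}\in\cA$. In the first case use the UNIF axiom. In the second, use the first statement and the CONS axiom.
\end{proof}

\begin{prop}\label{p:atoms}
If $\Gamma$ is maximal consistent then $\Gamma\cap\Sigma$ is an atom. Hence the disjunction of all consistent formulas $\widehat A$, for atoms $A$, is provable.
\end{prop}

\begin{proof}
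Only (A3) needs an argument. Write $B_v\psi$ for $w_v(\psi)\geq b$, and $O$ for $O_{e,u}$. Under SDP we have $\vdash E^b_G\psi\leftrightarrow\bigwedge_{v\in\bar G}B_v\psi$. If $\spr_u\notin\sI_u$, then $O$ has a conjunct for every $v\in\bar G$. So $\vdash O\leftrightarrow e$ and we are done.

Otherwise $O$ has a conjunct for every $v\in\bar G\setminus\{u\}$. Put $\beta=B_u(\varphi\wedge O)$. Proposition \ref{p:intro} gives $\vdash\beta\to w_u(\beta)=1$, so
$$\vdash\beta\to B_u(\varphi\wedge O\wedge\beta).$$
Hence both disjuncts of $\psi=e\vee(O\wedge\beta)$ provably imply $E^b_G(\varphi\wedge\psi)$. The induction rule yields $\vdash O\wedge\beta\to e$, and the displayed formula now gives $\vdash\beta\to B_u(\varphi\wedge e)$.
\end{proof}

We state the main proposition of this section relative to a background assumption $\theta$, which is needed in Section \ref{s:prior}.

\begin{prop}\label{p:quasi}
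Suppose that $\vdash\theta\to K_i\theta$ and $\vdash\theta\to w_i(\theta)=1$ for all $i$. Let $Q$ be the set of atoms $A$ such that $\theta\wedge\widehat A$ is consistent. Let $Q^+\subseteq Q$ satisfy $\vdash\theta\to w_i(\widehat{Q^+})=1$ for all $i$. Then $(Q,Q^+)$ is a quasimodel.
\end{prop}

\begin{proof}
We begin with two claims about an atom $A\in Q$.

\begin{claim}\label{c:know}
If $\theta\wedge\widehat A\wedge\neg K_i\chi$ is consistent, then so is $\theta\wedge\widehat B\wedge\neg\chi$ for some $B\approx_iA$.
\end{claim}

Let $\gamma$ be the conjunction of $\theta$ and the literals of $A$ with sorts in $\sK_i$. Then $\vdash\gamma\to K_i\gamma$ by Proposition \ref{p:intro}. If $\gamma\to\chi$ were provable, $\gamma\to K_i\chi$ would be provable too. So $\gamma\wedge\neg\chi$ belongs to a maximal consistent set, whose intersection with $\Sigma$ is the required $B$.

\begin{claim}\label{c:prob}
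Some $\nu$ is admissible for $(A,u)$. If $\chi$ is a Boolean combination of members of $\Sigma$ and $\theta\wedge\widehat A\wedge w_u(\chi)<b$ is consistent, it can be chosen with $\nu_*([\chi])<b$.
\end{claim}

We use the linear systems of \cite{FHM}. Let $U$ be the set of atoms in $Q^+$ that agree with $A$ on $\sI_u$. By Proposition \ref{p:intro}, $\vdash\theta\wedge\widehat A\to w_u(\widehat U)=1$. For $Y\subseteq U$ consider the term
$$t_Y=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}\,w_u(\widehat{Y'}).$$
Provably $t_\emptyset=0$, and $t_Y\geq0$ for $Y\neq\emptyset$ by monotonicity and (\ref{e:ie}), applied to the sets $Y\setminus\{B\}$ for $B\in Y$. Under MEAS, additivity gives $t_Y=0$ for $|Y|\geq2$. M\"obius inversion gives $w_u(\widehat Z)=\sum_{Y\subseteq Z}t_Y$ for $Z\subseteq U$. So $\theta\wedge\widehat A$ provably implies $\sum_Yt_Y=1$, and also
$$w_u(\psi)=w_u(\psi\wedge\widehat U)=\sum_{Y\subseteq U\cap[\psi]}t_Y$$
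for every Boolean combination $\psi$ of members of $\Sigma$. The requirements on $\nu$ form a finite system of weak and strict linear inequalities in unknowns $\nu(Y)$, $Y\subseteq U$. We have shown that a consistent formula implies that the terms $t_Y$ solve this system. If it had no real solution, an axiom for inequalities would say that they do not. This proves the claim.

The claims give (Q1) and (Q2). For (Q3) let $Z=Z^{R-1}_e$, so that $Z=\Phi_e(Z)$. We show that
\begin{equation}\label{e:invariant}
\vdash\theta\wedge\widehat Z\to E^b_G(\varphi\wedge\widehat Z).
\end{equation}
Otherwise $\theta\wedge\widehat A\wedge\neg K^b_i(\varphi\wedge\widehat Z)$ is consistent for some $A\in Z$ and $i\in G$. If $b=*$, Claim \ref{c:know} gives $B\approx_iA$ in $Q$ outside $[\varphi]\cap Z$. If $b\neq*$, the two claims give $B\approx_iA$ in $Q$ and a $\nu$ admissible for $(B,\bar\imath)$ with $\nu_*([\varphi]\cap Z)<b$. Either way $A\notin\Phi_e(Z)$, a contradiction.

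By the assumptions on $\theta$, we can strengthen the conclusion of (\ref{e:invariant}) to $E^b_G(\varphi\wedge\theta\wedge\widehat Z)$. The induction rule gives $\vdash\theta\wedge\widehat Z\to e$, so every $A\in Z$ contains $e$.
\end{proof}

\section{Construction of a finite model}

Different eventualities may call for different mass functions at the same atom. We therefore let them take turns.

\begin{prop}\label{p:model}
If there is a quasimodel for $\varphi_0$, then $\varphi_0$ is satisfiable in a finite $\cA$-structure.
\end{prop}

\begin{proof}
Let $T$ be the set of pairs $(e,r)$ with $e$ an eventuality and $1\leq r\leq R$. Arrange $T$ in a single cycle in which the predecessor of $(e,r)$ is $(e,r-1)$ whenever $r>1$. (If there are no eventualities, let $T$ be a singleton.) A \emph{clock} is a map from the sorts to $T$.

The states are all triples $s=(A,Y,t)$ with $A\in Q$, $Y\subseteq Q$ and $t$ a clock. We put $\ell(s)=A$ and define the valuation by (T1). Two states agree on a set of sorts if both their atoms and their clocks do. They lie in the same $i$-cell if they agree on $\sK_i$.

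To define $P(u,s)$ we first select a mass function $\nu$. If $t(\spr_u)=(e,r)$ and $(A,u)$ is $e$-failing, let $\nu=\nu_e(A,u)$. Otherwise take any $\nu$ admissible for $(A,u)$, with the same choice for atoms that agree on $\sP_u$. Let $t'$ be the clock that equals $t$ on $\sI_u$ and sends all other sorts to the predecessor of $t(\spr_u)$. For each $Y'$ with $\nu(Y')>0$, form the \emph{block} $\{(B,Y',t')\mid B\in Y'\}$ and give it probability $\nu(Y')$. The sample space is the union of the blocks, and the measurable sets are the unions of blocks. Finally, put $P(i,s)=P(\bar\imath,s)$.

The space $P(u,s)$ is the same for states that agree on $\sP_u$, and its sample points agree with $s$ on $\sI_u$. The inclusions between $\sK_i$, $\sP_u$ and $\sI_u$ noted above now give those of CONS, SDP and UNIF that are in $\cA$. OBJ holds by definition if it is in $\cA$, and under MEAS all blocks are singletons. Conditions (T2) and (T3) are immediate.

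For (T4), fix an eventuality $e$. Call $(s,u)$ \emph{refuted} if $\ell^{-1}[\varphi]\cap X_e$ has inner measure less than $b$ in $P(u,s)$. If $i\in G$ and $(s,\bar\imath)$ is refuted, then the $i$-cell of $s$ is disjoint from $X_e$.

\textbf{Case 1}: $\mathrm{SDP}\notin\cA$. We prove $X_e\subseteq\ell^{-1}Z^r_e$ by induction on $r$. This is trivial for $r=0$. If $\ell(s)\notin Z^r_e$, Proposition \ref{p:rank} gives $i\in G$ and $B\approx_i\ell(s)$ such that $(B,\bar\imath)$ is $e$-failing with rank $r'\leq r$. Since $\sK_i=\{\sk_i\}$, the $i$-cell of $s$ contains a state $s'$ labelled $B$ whose clock sends $\spr_{\bar\imath}$ to $(e,1)$. The mass function selected there is $\nu_e(B,\bar\imath)$. So $(s',\bar\imath)$ is refuted, by the induction hypothesis for $r'-1$, and $s\notin X_e$.

\textbf{Case 2}: $\mathrm{SDP}\in\cA$. By Proposition \ref{p:rank} it suffices to show that $(s,u)$ is refuted whenever $s=(A,Y,t)$ and $(A,u)$ is $e$-failing.

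We first prove this, by induction on the rank $r$ of $(A,u)$, under the assumption that $t(\spr_u)=(e,r')$ with $r'\geq r$. By the choice of $\nu_e(A,u)$, it is enough to show that a sample point $s'=(B,Y',t')$ with $B\notin Z^{r-1}_e$ lies outside $X_e$. By Proposition \ref{p:rank}, some $(B,v)$ is $e$-failing with rank at most $r-1$. If $\spr_v\in\sI_u$, then $v=u$ and $B$ agrees with $A$ on $\sP_u$, so the rank would be $r$. Hence $\spr_v\notin\sI_u$ and $t'(\spr_v)=(e,r'-1)$. By the induction hypothesis $(s',v)$ is refuted, so $s'\notin X_e$.

For the general statement we use induction on the number of backward steps from $t(\spr_u)$ to $(e,R)$. The case of zero steps has just been treated. Otherwise, by (A3), the selected mass function has $\nu_*([\varphi\wedge O_{e,u}])<b$. Let $s'$ be a sample point whose label $B$ does not contain $O_{e,u}$. Then $(B,v)$ is $e$-failing for some $v$ with $\spr_v\notin\sI_u$, and the clock of $s'$ at $\spr_v$ is one step closer to $(e,R)$. So $(s',v)$ is refuted and $s'\notin X_e$. It follows that $(s,u)$ is refuted.

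Thus Proposition \ref{p:truth} applies, and every atom in $Q$ labels a state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fh}]
Let $\varphi_0$ be consistent. By Propositions \ref{p:atoms} and \ref{p:quasi}, with $\theta=\top$ and $Q^+=Q$, there is a quasimodel for $\varphi_0$. Apply Proposition \ref{p:model}.
\end{proof}

\section{Construction of a common prior}\label{s:prior}

In this section $\cA=\cA_0$. So $\bar\imath=i$ and $\sK_i=\sP_i=\sI_i=\{\sk_i,\spr_i\}$.

\subsection{Balanced quasimodels}

Fix a quasimodel $(Q,Q^+)$. A \emph{type} of agent $i$ is an $\approx_i$-class in $Q$, and $\tau_i(A)$ is the one containing $A$. Types, and later cells, of different agents are always regarded as different. A \emph{vector} is a function $\nu:Q\to\mathbb{R}$, and we write $\nu(Z)=\sum_{A\in Z}\nu(A)$. Mass functions are now concentrated on singletons, so we view them as vectors.

A vector is \emph{admissible for} $\tau=\tau_i(A)$ if it is a positive multiple of a mass function admissible for $(A,i)$. In particular, $\tau\cap Q^+\neq\emptyset$ by (Q2). Since $\Sigma$ is closed under reverses, the admissible vectors are the non-zero, non-negative vectors supported in $\tau\cap Q^+$ that solve a certain finite system of homogeneous linear \emph{equations} and \emph{strict} inequalities. Consequently:
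\begin{itemize}
\item[(V)] If $\nu,\nu'$ are admissible for $\tau$, then so is $\nu+\nu'$. If moreover $\nu$ is positive throughout $\tau\cap Q^+$, then so is $\nu-\varepsilon\nu'$ for all small $\varepsilon>0$.
\end{itemize}

The type $\tau_i(A)$ is $e$-failing if $(A,i)$ is, and it has the same rank. Let $F_e(A)$ be the set of $e$-failing types containing $A$. By Proposition \ref{p:rank}, $e\in A$ iff $F_e(A)=\emptyset$. For an $e$-failing type $\tau$, condition (A3) and the definition of rank give, respectively:
\begin{itemize}
\item[(F1)] \emph{Every} probability vector admissible for $\tau$ gives weight less than $b$ to $\{A\in[\varphi]\mid F_e(A)=\{\tau\}\}$.
\item[(F2)] \emph{Some} probability vector admissible for $\tau$ gives weight less than $b$ to $\{A\in[\varphi]\mid\text{no member of }F_e(A)\text{ has smaller rank than }\tau\}$.
\end{itemize}

\begin{defi}
The quasimodel is \emph{balanced} if there is a vector $m$ such that:
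\begin{itemize}
\item[(B1)] $m$ is positive on $Q^+$ and zero elsewhere, and its restriction to each type is admissible for that type.
\item[(B2)] For each eventuality $e$ there are numbers $x_e(A,\tau)\geq0$, for $A\in[\varphi]\setminus[e]$ and $\tau\in F_e(A)$, such that $\sum_\tau x_e(A,\tau)=m(A)$ for each such $A$, and $\sum_Ax_e(A,\tau)<b\,m(\tau)$ for each $e$-failing type $\tau$.
\end{itemize}
\end{defi}

\begin{prop}\label{p:balanced}
If $\varphi_0$ is consistent in $\AXP$, there is a balanced quasimodel for $\varphi_0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be maximal consistent with $\varphi_0\in\Gamma$, and write $\Box$ for $C_N$. Put
$$Q=\{A\mid\Box\neg\widehat A\notin\Gamma\},\qquad Q^+=\{A\in Q\mid\Box(w_i(\widehat A)\leq0)\notin\Gamma\text{ for some }i\},$$
$$\theta=\Box\Big(\widehat Q\wedge\bigwedge_iw_i(\widehat{Q^+})=1\Big).$$
By Proposition \ref{p:atoms} we have $\Box\widehat Q\in\Gamma$. With the CONS axiom and additivity it follows that $\theta\in\Gamma$. An atom consistent with $\theta$ belongs to $Q$. Conversely, every atom in $Q$ is consistent with $\theta$, because $\Box\theta\in\Gamma$. The other hypotheses of Proposition \ref{p:quasi} follow from the fixpoint and CONS axioms. So $(Q,Q^+)$ is a quasimodel, and $\Gamma\cap\Sigma\in Q$.

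Call a bet $f$ \emph{acceptable} to $i$ if $\Box(w_i(f)\geq0)\in\Gamma$, and \emph{strictly} acceptable if also $\Box(w_i(f)\leq0)\notin\Gamma$. For a type $\tau$ of agent $i$, let $\gamma_\tau$ be the conjunction of its literals of sorts $\sk_i$ and $\spr_i$. By Proposition \ref{p:intro}, $\gamma_\tau$ provably implies $w_i(\gamma_\tau)=1$, and $\neg\gamma_\tau$ provably implies $w_i(\gamma_\tau)=0$. We make a finite list of bets, and mark some of them as strict.
\begin{enumerate}
\item For $A\in Q^+$ list $\mathbf{1}_{\widehat A}$ as strict; it is strictly acceptable to some agent. For $A\in Q\setminus Q^+$ list $-\mathbf{1}_{\widehat A}$, which is acceptable to agent $1$.
\item For each type $\tau$ of agent $i$ and each formula $\sum_ja_jw_i(\psi_j)\geq a$ in its atoms, list $f=\sum_ja_j\mathbf{1}_{\psi_j\wedge\gamma_\tau}-a\mathbf{1}_{\gamma_\tau}$. Provably, $w_i(f)$ equals $\sum_ja_jw_i(\psi_j)-a$ if $\gamma_\tau$ holds and $0$ otherwise. So $f$ is acceptable to $i$. If the reverse formula is not in the atoms of $\tau$, mark $f$ as strict. It is then strictly acceptable, since $\Box\neg\gamma_\tau\notin\Gamma$.
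\item For each eventuality $e$ and each non-empty set $\mathcal{Y}$ of $e$-failing types, list as strict the critical bet $g$ in which $\chi_i$ is the disjunction of the $\gamma_\tau$ for the types $\tau\in\mathcal{Y}$ of agent $i$. Here $\vdash Y_i\leftrightarrow\chi_i$, so $\Box\neg Y_g\notin\Gamma$.
\end{enumerate}
Each $\widehat A$ with $A\in Q$ provably decides all formulas in these bets, so we can view the bets as vectors. We claim that some $m\geq0$ has $m\cdot f\geq0$ for all listed $f$, and $m\cdot f>0$ for the strict ones.

If not, then by Motzkin's transposition theorem \cite{Sch} some non-negative rational combination of the listed bets, with a positive coefficient on a strict one, is at most $0$ at every $A\in Q$. Assign each bet of kind 1 or 2 to the agent named above, and write the combination as $\sum_if_i+\sum_la_lg_l$ accordingly. Since $\Box\widehat Q\in\Gamma$, the antecedent of the critical path scheme belongs to $\Gamma$. By $\mathbf{S4}$ for $\Box$, so do all the formulas $\Box(w_i(f_i)\leq0)$ and $\Box\neg Y_{g_l}$. The latter exclude a positive coefficient on a bet of kind 3. All summands of $f_i$ are acceptable to $i$, so the former exclude a positive coefficient on a strictly acceptable bet. This contradiction proves the claim.

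The bets of kinds 1 and 2 give (B1). Those of kind 3 give
$$m\{A\in[\varphi]\setminus[e]\mid F_e(A)\subseteq\mathcal{Y}\}<b\sum_{\tau\in\mathcal{Y}}m(\tau)$$
for all non-empty $\mathcal{Y}$. These finitely many inequalities remain true for some $b'<b$. Give each $A\in[\varphi]\setminus[e]$ the supply $m(A)$, give each $e$-failing $\tau$ the capacity $b'm(\tau)$, and join $A$ to the members of $F_e(A)$. The supply of any set of atoms is at most the capacity of its neighbours. By the supply--demand theorem \cite{Gal}, all supplies can then be shipped within the capacities. This is (B2).
\end{proof}

\subsection{Networks}

From now on the quasimodel is assumed to be balanced, with $Q\neq\emptyset$.

\begin{defi}
A \emph{network} consists of a finite set $S$, weights $\mu(s)>0$, a labelling $\ell:S\to Q^+$, and a partition of $S$ into $i$-cells for each $i$, such that:
\begin{itemize}
\item for each $i$-cell $c$, the vector $\vec c:A\mapsto\mu(c\cap\ell^{-1}\{A\})$ is admissible for some type $\tau(c)$ of agent $i$;
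\item there are \emph{reserve states} $s_A$, for $A\in Q^+$, such that $\ell(s_A)=A$, and $s_A,s_B$ lie in the same $i$-cell whenever $A\approx_iB$.
\end{itemize}
We write $c_\tau$ for the cell of type $\tau$ that contains the reserve states with labels in $\tau$. A cell is $e$-failing if its type is.
\end{defi}

\begin{defi}
Let $e$ be an eventuality.
\begin{itemize}
\item An \emph{$e$-charge} assigns to each state labelled in $[\varphi]\setminus[e]$ an $e$-failing cell containing it, so that the states charged to any such cell $c$ have weight less than $b\mu(c)$.
\item We say that $e$ is \emph{finished} if the $e$-failing cells can be listed as $c_1,\dots,c_d$ so that the survivors in each $c_k$ have weight less than $b\mu(c_k)$. Here a \emph{survivor} in $c_k$ is a state of $c_k$ that is labelled in $[\varphi]$ and lies in no earlier cell of the list.
\end{itemize}
\end{defi}

Informally, a charge says which cell is to be the first to rule out each state. It allows the cells to wait for one another in a circle, whereas a list does not.

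\begin{prop}\label{p:initial}
There is a network with an $e$-charge for every eventuality $e$.
\end{prop}

\begin{proof}
Consider pairs $(A,\rho)$, where $A\in Q^+$ and $\rho$ selects a type $\rho_e\in F_e(A)$ for each $e$ with $A\in[\varphi]\setminus[e]$. Give $(A,\rho)$ the label $A$ and the weight
$$m(A)\prod_e\frac{x_e(A,\rho_e)}{m(A)},$$
and discard the pairs of weight zero. For each type, the pairs with a label in that type form a cell. Charge $(A,\rho)$ to the cell of type $\rho_e$, and let $s_A$ be any state labelled $A$. The requirements are then exactly (B1) and (B2).
\end{proof}

\begin{prop}\label{p:final}
If all eventualities are finished in some network, then $\widehat A$ is satisfiable in a finite structure with a common prior, for every $A\in Q$.
\end{prop}

\begin{proof}
For each $i$-cell $c$ and each $A\in\tau(c)$, add a state with label $A$ and weight zero. Put it in $c$, and in $c_{\tau_j(A)}$ for $j\neq i$. Normalize the weights to obtain a prior, and define the valuation by (T1). Then (T2) and (T3) hold, and every atom in $Q$ is a label.

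Let $c_1,\dots,c_d$ be a list showing that $e$ is finished. If $c_1,\dots,c_{k-1}$ are disjoint from $X_e$, then $\ell^{-1}[\varphi]\cap X_e$ has conditional probability less than $b$ in $c_k$, so $c_k$ is disjoint from $X_e$ too. Every state labelled outside $[e]$ lies in an $e$-failing cell. So (T4) holds, and Proposition \ref{p:truth} applies.
\end{proof}

\subsection{Finishing an eventuality}

The following is the central step of the proof.

\begin{prop}\label{p:step}
Let $\cN$ be a network with an $e$-charge. There is a network $\cN'$ such that $e$ is finished in $\cN'$, every eventuality finished in $\cN$ is finished in $\cN'$, and every eventuality with a charge in $\cN$ has a charge in $\cN'$.
\end{prop}

\begin{proof}
We split each cell into levels, so that the failure of $e$ passes from each level to the next. The lowest level will have very small weight. We absorb it into new \emph{seed} cells, where $e$ fails because of (F2), and we take the weight of the new states from the reserve states.

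\medskip\noindent\textbf{Constants.}
For each type $\tau$ choose an admissible probability vector $\nu_\tau$ that is positive throughout $\tau\cap Q^+$, and that witnesses (F2) for $e$ if $\tau$ is $e$-failing. This is possible by (V), since we can mix in a small multiple of $\vec c_\tau$.

Fix the charges and lists in $\cN$ that the proposition mentions. Together with (F2) for $e$ and (F1) for all eventualities, both applied to the vectors $\nu_\tau$, they involve finitely many strict inequalities. Choose $0<\eta<1$ such that all of these remain true when the relevant threshold is lowered by $3\eta$. Choose $H\geq n|Q|/\eta$ such that $n/H<\nu_\tau(A)$ for all $\tau$ and all $A\in\tau\cap Q^+$. Finally let $L$ be a large integer, to be fixed below.

\medskip\noindent\textbf{Levels.}
Put $\lambda_t=(1-\eta)^{L-t}$ for $0\leq t\leq L$. Define weights on pairs of levels by
$$\kappa(t-1,t)=(1-\eta)\lambda_t,\qquad\kappa(L,t)=\eta\lambda_t\quad(1\leq t\leq L),\qquad\kappa(L,0)=\lambda_0,$$
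and $\kappa=0$ elsewhere. Both marginals of $\kappa$ equal $\lambda$. This is clear for the second. For the first, use $(1-\eta)\lambda_t=\lambda_{t-1}$ and $\lambda_0+\sum_{t\geq1}(\lambda_t-\lambda_{t-1})=\lambda_L$.

The \emph{leader} of a state $s$ of $\cN$ is the agent to whose cell $s$ is charged for $e$. If $s$ is not charged, its leader is agent $1$. Replace $s$ by the \emph{copies} $(s,x,y)$ with $\kappa(x,y)>0$, which have label $\ell(s)$ and weight $\mu(s)\kappa(x,y)$. At $(s,x,y)$ the leader has \emph{level} $x$, and all other agents have level $y$. For an $i$-cell $c$ of $\cN$, the $i$-cell $(c,t)$ consists of the copies of states of $c$ at which $i$ has level $t$.

Since the marginals agree, the copies of any $s\in c$ that lie in $(c,t)$ have total weight $\lambda_t\mu(s)$. In particular, the vector of $(c,t)$ is $\lambda_t\vec c$.

\medskip\noindent\textbf{Seeds.}
For $1\leq h\leq R+1$ put $\delta_h=H^{R+2-h}\lambda_0\mu(S)$. For each type $\tau$ introduce new cells $g(\tau,1),\dots,g(\tau,R+1)$ of the corresponding agent, and let $g(\tau,0)$ be another name for $(c_\tau,L)$. For $i\in N$, $A\in Q^+$ and $1\leq h\leq R+1$, add a state $\langle i,A,h\rangle$ with label $A$. Put it in $g(\tau_i(A),h)$, which is said to \emph{own} it, and in $g(\tau_j(A),h-1)$ for each $j\neq i$. Its weight $\omega(i,A,h)$ is defined by downward recursion on $h$, starting from $\omega(j,A,R+2)=0$:
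\begin{equation}\label{e:omega}
\omega(i,A,h)+\sum_{j\neq i}\omega(j,A,h+1)=\delta_h\,\nu_{\tau_i(A)}(A).
\end{equation}
Inductively $0<\omega(i,A,h)\leq\delta_h$, because the sum on the left is at most $n\delta_h/H$.

Reduce the weight of $(s_A,L,L)$, which was $\eta\mu(s_A)$, by the total weight of the new states labelled $A$. Finally, merge each cell $(c,0)$ into $g(\tau(c),R+1)$. This defines $\cN'$, whose weights we denote by $\mu'$. Its cells are the \emph{main cells} $(c,t)$ with $t\geq1$ and the \emph{seed cells} $g(\tau,h)$ with $h\geq1$.

\medskip\noindent\textbf{The choice of $L$.}
Let $\Delta=\sum_h\delta_h$, let $W$ be the total weight of the new states, and let $d$ be the number of cells of $\cN$. As $L$ grows, $\lambda_0,\dots,\lambda_d$, $\Delta$ and $W$ tend to $0$. Using (V), fix $L>d$ such that
$$\lambda_0+\dots+\lambda_d\leq\eta,\qquad W<\eta\min_s\mu(s),$$
and $\vec c_\tau-\Delta\nu_\tau$ is admissible for every type $\tau$.

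\begin{claim}
$\cN'$ is a network.
\end{claim}

All weights are positive, and the $(s_A,L,L)$ serve as reserve states. By (\ref{e:omega}), the vector of $g(\tau,h)$ is $\delta_h\nu_\tau$, with some vectors $\lambda_0\vec c$ of type $\tau$ added if $h=R+1$. So it is admissible. The only main cells affected by the seeds are the cells $(c_\tau,L)$. If $\tau$ belongs to agent $i$, the net loss of this cell at a label $A\in\tau\cap Q^+$ is
$$\sum_{j,h}\omega(j,A,h)-\sum_{j\neq i}\omega(j,A,1)=\sum_h\Big(\omega(i,A,h)+\sum_{j\neq i}\omega(j,A,h+1)\Big)=\Delta\nu_\tau(A).$$
So its vector is $\vec c_\tau-\Delta\nu_\tau$, which is admissible. This proves the claim.

\medskip
The remaining claims rest on two estimates, in which $b$ is the threshold of any eventuality.
\begin{itemize}
\item[(E1)] Let $U$ be a subset of a seed cell $g(\tau,h)$. If the labels of the owned states in $U$ form a set of $\nu_\tau$-weight less than $b-3\eta$, then $\mu'(U)<b\mu'(g(\tau,h))$.
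\item[(E2)] Let $U$ be a subset of a main cell $(c,t)$. If the copies in $U$ had weight less than $(b-2\eta)\lambda_t\mu(c)$ before the seeds were added, then $\mu'(U)<b\mu'((c,t))$.
\end{itemize}
For (E1), the cell has weight at least $\delta_h$, and its owned state with label $A$ has weight at most $\delta_h\nu_\tau(A)$. The states that it does not own have weight at most $n|Q|\delta_{h+1}\leq\eta\delta_h$ if $h\leq R$, and at most $\lambda_0\mu(S)\leq\eta\delta_h$ if $h=R+1$. For (E2), nothing has changed if $t<L$. If $t=L$, then $\lambda_t=1$, the new states contribute at most $W$ to $U$, the cell has lost at most $W$, and $W<\eta\mu(c)$.

We also note a consequence of (E1) that holds for every eventuality $e'$.
\begin{itemize}
\item[(E3)] Once all $e'$-failing cells $(c_\tau,L)$ have been listed, the $e'$-failing seed cells not yet listed can be appended, in order of increasing $h$.
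\end{itemize}
Indeed, let $\langle i,A,h\rangle$ be owned by an $e'$-failing cell $g(\tau,h)$. If $F_{e'}(A)\neq\{\tau\}$, this state lies in an $e'$-failing cell $g(\tau_j(A),h-1)$ with $j\neq i$, which is already listed. So the owned survivors have $F_{e'}(A)=\{\tau\}$, and (F1) and (E1) apply.

\begin{claim}
The eventuality $e$ is finished in $\cN'$.
\end{claim}

First list, in order of increasing $h$, the $e$-failing seed cells $g(\tau,h)$ for which $h$ is at least the rank of $\tau$. Consider an owned state $\langle i,A,h\rangle$ such that some $\tau_j(A)\in F_e(A)$ has smaller rank than $\tau$. Then $j\neq i$, and the state lies in $g(\tau_j(A),h-1)$, which is already listed. So (F2) and (E1) apply to the survivors. Ranks are at most $R$, so the listed cells now cover all $e$-failing cells $(c,0)$.

Next list the $e$-failing main cells $(c,t)$ in order of increasing $t$. A state $s\in c$ labelled in $[\varphi]$ is labelled outside $[e]$, so it is charged to some cell. The copies in $(c,t)$ of the states charged to $c$ have weight less than $(b-3\eta)\lambda_t\mu(c)$. If $s$ is charged to $c'\neq c$, then the agent of $c$ is not the leader of $s$, and the copies of $s$ in $(c,t)$ are $(s,t-1,t)$ and $(s,L,t)$. The first lies in $(c',t-1)$ and so is not a survivor. The second has weight $\eta\lambda_t\mu(s)$. So (E2) applies to the survivors. Complete the list by (E3).

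\begin{claim}
If $e'$ is finished in $\cN$, then it is finished in $\cN'$.
\end{claim}

Let $b'$ be the threshold of $e'$, and let $c_1,c_2,\dots$ be its list in $\cN$. For $k=1,2,\dots$ in turn, list all cells $(c_k,t)$ with $t>k$. To see that this is allowed, call a copy in $(c_k,t)$ \emph{low} if some agent has level less than $k$ there. By the definition of $\kappa$, a low copy has the form $(s,L,y)$ with $y<k$, and it occurs only for $t=L$. So the low copies have weight at most $(\lambda_0+\dots+\lambda_d)\mu(c_k)\leq\eta\lambda_L\mu(c_k)$. If a copy of $s$ is not low and $s\in c_{k'}$ with $k'<k$, then that copy lies in a cell $(c_{k'},t')$ with $t'\geq k>k'$, which is already listed. So every surviving copy is either low or a copy of a survivor in $c_k$. Copies of the latter kind have weight less than $(b'-3\eta)\lambda_t\mu(c_k)$, and (E2) applies.

Since $L>d$, all cells $(c_k,L)$ are now listed, and we append the $e'$-failing seed cells by (E3). These cover all cells $(c_k,0)$. Finally, for $k=1,2,\dots$ in turn, append the remaining cells $(c_k,t)$. At that point every copy of every state in $c_1\cup\dots\cup c_{k-1}$ lies in a listed cell. So the surviving copies are copies of survivors in $c_k$, and (E2) applies again.

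\begin{claim}
If $e'$ has a charge in $\cN$, then it has one in $\cN'$.
\end{claim}

If $s$ is charged to its $i$-cell, charge each copy of $s$ to its $i$-cell. If a new state $\langle i,A,h\rangle$ has to be charged, choose an $e'$-failing cell of an agent $j\neq i$ that contains it, if there is one, and its $i$-cell otherwise. The copies charged to a main cell $(c,t)$ are copies of states charged to $c$, so (E2) applies. An owned state is charged to the seed cell $g(\tau,h)$ only if its label $A$ has $F_{e'}(A)=\{\tau\}$, so (F1) and (E1) apply. This proves the last claim, and with it the proposition.
\end{proof}

\begin{prop}\label{p:cpmodel}
If there is a balanced quasimodel for $\varphi_0$, then $\varphi_0$ is satisfiable in a finite structure with a common prior.
\end{prop}

\begin{proof}
Start with the network of Proposition \ref{p:initial}, and apply Proposition \ref{p:step} once for each eventuality. Then apply Proposition \ref{p:final}.
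\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cp}]
Soundness was shown after Proposition \ref{p:critical}. Every consistent formula has a finite model with a common prior, by Propositions \ref{p:balanced} and \ref{p:cpmodel}.
\end{proof}

\section{Deciding validity}

Our models are large, but quasimodels have only exponential size and can be found by elimination in the manner of Pratt \cite{Pra}.

\begin{theo}
Validity on $\cA$-structures, for any $\cA$, and validity under a common prior are in \textsc{ExpTime}. For $n\geq2$ these problems are \textsc{ExpTime}-complete, except possibly when $\cA$ contains all of CONS, OBJ and SDP.
\end{theo}

\begin{proof}
By soundness and Propositions \ref{p:quasi}, \ref{p:model}, \ref{p:balanced} and \ref{p:cpmodel}, satisfiability of $\varphi_0$ is equivalent to the existence of a quasimodel for $\varphi_0$, which must be balanced in the case of a common prior.

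Start with all atoms in both $Q$ and $Q^+$, and repeatedly delete from both sets any atom violating (Q1), (Q2) or (Q3). Suppose that a quasimodel $(Q',Q'^+)$ is contained componentwise in the current pair. Its witnesses for (Q1) and (Q2) are still witnesses. By induction on $r$, the set $Z^r_e\cap Q'$ is contained in the corresponding set computed in $(Q',Q'^+)$. So no atom of $Q'$ is deleted.

Each test for an admissible mass function is a linear program with weak and strict inequalities, involving at most $|\Sigma|+2$ sets of atoms, one of which is the set of permitted atoms. Under MEAS it has at most $|Q|$ unknowns. Otherwise we may move the mass of each $Y$ to the intersection of those of these sets that contain $Y$, which leaves at most $2^{|\Sigma|+2}$ unknowns. So the procedure takes exponential time.

For a common prior we add two kinds of deletion, applied when the current pair is a quasimodel. Consider the cone of solutions $(m,x)$ of (B1) and (B2) with all strict inequalities made weak. If $m(A)=0$ throughout the cone, delete $A$ from $Q^+$. If a strict inequality for the admissibility of $m$ on a type $\tau$, or an inequality for $\tau$ in (B2), is tight throughout the cone, delete the atoms of $\tau$ from both sets. A balanced quasimodel contained in the current pair gives a point of the cone, by extension with zeros, so it is unaffected. When no deletion applies, each strict inequality is satisfied at some point of the cone, and the sum of these points shows that the pair is balanced.

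For $n\geq2$, validity in $\mathbf{S5}$ with common knowledge is \textsc{ExpTime}-hard, and this logic has the finite model property \cite{HM92}. So for hardness it suffices to equip each of its finite models with suitable probabilities. If $\mathrm{CONS}\notin\cA$, use one fixed one-point space everywhere. If $\mathrm{SDP}\notin\cA$, use the one-point space on the current state. If $\mathrm{OBJ}\notin\cA$, or if a common prior is required, use the uniform prior.
\end{proof}

\section{Future research}

We mention some questions that the present methods leave open.
\begin{itemize}
\item The critical path scheme uses linear combinations of probabilities. Is there a finitary axiomatization of common $p$-belief with a common prior in the smaller language of \cite{HeMo}, which only has the formulas $w_i(\varphi)\geq b$?
\item We required every cell to have positive prior probability. What is the logic of general type spaces, where beliefs are regular conditional probabilities and are determined only almost everywhere?
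\item Polynomial inequalities would allow us to express independence. Our use of convexity in (V) and in Proposition \ref{p:balanced} would then have to be replaced.
\item Each application of Proposition \ref{p:step} enlarges the network considerably. Does every formula satisfiable under a common prior have a model of exponential size?
\end{itemize}

\end{document}
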